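\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Meridian estimates from spanning surfaces and edge flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton and Kalfagianni bounded the meridian length of a hyperbolic knot in terms of two essential spanning surfaces, and showed that their criterion is decidable. We give a simpler proof. The bound follows from one edge flip and the triangle inequality in the plane, without pleated surfaces or packing theorems. The algorithm follows from linear algebra and a count of disks, without Haken sums.
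\end{abstract}

\maketitle

\section{Introduction}

Essential surfaces give a direct way to estimate the cusp geometry of a hyperbolic knot from its topology. In this paper we give an elementary proof of one such estimate, due to Burton and Kalfagianni \cite{BK}, and a direct proof that its hypothesis can be tested by an algorithm.

Let $K\subset S^3$ be a hyperbolic knot with exterior $M$, meridian $\mu$ and maximal cusp $C$. We write $\ell(\sigma)$ for the Euclidean length of a slope $\sigma$ on $\partial C$, and $i(\sigma,\sigma')$ for the minimal intersection number of two slopes. A \emph{spanning surface} is a properly embedded surface $S\subset M$, orientable or not, whose boundary is a single curve with $i(\partial S,\mu)=1$. Its \emph{double} is the frontier of its regular neighborhood. As in \cite{BK}, we call $S$ \emph{essential} if the double is incompressible and $\partial$-incompressible.

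\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{main}
Let $K$ be a hyperbolic knot and let $b>0$. If $K$ has essential spanning surfaces $S_1,S_2$ with
\begin{equation}\label{criterion}
|\chi(S_1)|+|\chi(S_2)|\ \le\ \frac b6\, i(\partial S_1,\partial S_2),
\end{equation}
then $\ell(\mu)\le b$. Furthermore, there is an algorithm that takes $K$ and $b$ as input and decides whether such a pair exists.
\end{theorem}

As an input, $b$ is understood to be given in a form that can be compared with rational numbers. Closed components of an essential surface have $\chi\le 0$, so discarding them preserves \eqref{criterion}. We therefore take all spanning surfaces to be connected.

\subsection{The length estimate}
The substance of the first assertion is the inequality $\ell(\partial S)\le 6|\chi(S)|$ of Agol \cite[Theorem 5.1]{Agol} and Lackenby \cite[Lemma 3.3]{La1}. Adams, Colestock, Fowler, Gillam and Katerman \cite{ACFGK} had applied it to checkerboard surfaces before \cite{BK}. The proofs known to us pleat $S$ to obtain a hyperbolic metric, compare the horocusps of that metric with $C$, and then use the density bound for horocycle packings \cite{Bo} and the Gauss--Bonnet theorem. See \cite[Section 2]{BK}, \cite[Section 5]{FKP} and \cite[Chapter 8]{Pu}.

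We prove the inequality from scratch, with no use of an induced metric on $S$. Each essential arc in $S$ has a weight, determined by the distance between two horoballs. We choose a triangulation of $S$ that minimizes the sum, over its triangles, of the product of the three weights. Each of its $2|\chi(S)|$ triangles then contributes at most $3$ to $\ell(\partial S)$.

The tools come from Penner's theory of decorated surfaces \cite{Pe}. Our weights are his lambda lengths, up to a constant factor. Lemma \ref{flip} is modeled on his result that the lambda lengths of a Delaunay triangulation satisfy the triangle inequalities; see also \cite{Sp}. For a decorated surface, the sum we minimize is proportional to the volume under the polyhedral surface in the construction of \cite{EP,Pe}. In dimension three, Penner's Ptolemy equation becomes a complex equation \cite{Mathews}, and so only an inequality between weights. Our observation is that the inequality suffices, because the sum is increasing in every weight.

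\subsection{Deciding the criterion}
The algorithm in \cite{BK} replaces a least weight surface by a fundamental Haken summand. This requires the theorem of Jaco and Oertel \cite{JO}, in the form given by Matveev \cite{Mat}, that the summand is again incompressible. It also requires a separate treatment of summands that are tori.

We never decompose a surface. Linear algebra bounds the right side of \eqref{criterion}, and hence the left side. An angle structure then bounds the number of normal disks in $S_1$ and $S_2$ themselves. The first step is a version of the argument of Hatcher \cite{Ha} and of Jaco and Sedgwick \cite{JS}. The second uses the combinatorial area of Casson and Lackenby \cite[Section 4]{La1}, \cite{FG}, which was applied to other algorithmic problems by Lackenby \cite{La2} and Coward \cite{Co}. We prove both steps in full. The one substantial result that we quote and \cite{BK} does not is the existence of an angle structure \cite{HRS}, a statement about $M$ alone.

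\subsection{Organization}
Section \ref{tools} contains two short lemmas on horoballs. Section \ref{lengths} proves the first assertion of Theorem \ref{main}, and Section \ref{algorithm} proves the second.

\section{Hyperbolic Geometry Tools}\label{tools}

The preimage of $C$ in $\mathbb H^3$ is a family of horoballs with disjoint interiors. Below, \emph{horoball} means a member of this family. We realize $M$ by deleting an open cusp slightly smaller than $C$, so that each component of the preimage of $\partial M$ corresponds to exactly one horoball. The \emph{weight} of two distinct horoballs is
$$w(B,B')=\exp\bigl(\tfrac12\operatorname{dist}(B,B')\bigr)\ \ge\ 1 .$$

Given a horoball $B_0$, we use the upper half-space model in which $B_0$ is the set of points of height at least $1$. Its stabilizer in $\pi_1(M)$ is a lattice of translations of $\C$, and the length of a slope is the modulus of its translation. The center of another horoball $B_j$ is a point $z_j\in\C$. We write $w_{jk}=w(B_j,B_k)$.

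\begin{lemma}\label{horoballs}
For distinct horoballs $B_0,B_1,B_2,B_3$ we have
\begin{align}
|z_1-z_2|&=\frac{w_{12}}{w_{01}w_{02}},\label{corner}\\
w_{02}w_{13}&\le w_{01}w_{23}+w_{03}w_{12}.\label{ptolemy}
\end{align}
Only finitely many values of $w$ lie below any given bound.
\end{lemma}

\begin{proof}
The Euclidean diameter of $B_j$ is $d_j=w_{0j}^{-2}$. Inversion in the unit sphere about $z_1$ takes $B_1$ to the set of points of height at least $1/d_1$, and takes $B_2$ to a ball of diameter $d_2/|z_1-z_2|^2$. So $w_{12}^2=|z_1-z_2|^2/(d_1d_2)$, which is \eqref{corner}. Multiplying $|z_1-z_3|\le|z_1-z_2|+|z_2-z_3|$ by $w_{01}w_{02}w_{03}$ gives \eqref{ptolemy}.

There is one cusp, so every value of $w$ has the form $w(B_0,B)$. Since the horoballs have disjoint interiors, only finitely many of them, modulo the lattice, have diameter above a given positive number.
\end{proof}

Lift the inclusion of a spanning surface $S$ to a map from its universal cover $\widetilde S$ to $\mathbb H^3$. Each boundary line of $\widetilde S$ then determines a horoball. An arc of $S$ is \emph{essential} if its lifts join distinct boundary lines.

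\begin{lemma}\label{essential}
A spanning surface $S$ is essential if and only if $\chi(S)<0$ and its double is incompressible. In that case $S$ is $\pi_1$-injective, and distinct boundary lines of $\widetilde S$ determine distinct horoballs.
\end{lemma}

\begin{proof}
If $S$ is essential then $\chi(S)<0$, since $M$ contains no essential disk or annulus.

Now suppose that $\chi(S)<0$ and the double is incompressible. The double is $\pi_1$-injective by the loop theorem. So is $S$, because the double covers $S$ with degree two and $\pi_1(S)$ is torsion-free. If two boundary lines determine the same horoball, the generators of their stabilizers commute in $\pi_1(M)$, and hence in $\pi_1(S)$. The lines are the axes of these generators in any hyperbolic structure on $S$ with geodesic boundary, so they coincide. Thus no essential arc of $S$ is homotopic into $\partial M$ relative to its ends. In particular the double is $\partial$-incompressible.
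\end{proof}

\section{Lengths of Curves on the Cusp Boundary}\label{lengths}

Let $S$ be an essential spanning surface. By Lemma \ref{essential}, a lift of an essential arc of $S$ joins two distinct horoballs. We call their weight the \emph{weight of the arc}; it does not depend on the lift.

A \emph{triangulation} of $S$ is a set of disjoint essential arcs, its \emph{edges}, that cut $S$ into triangles with truncated corners. This is the same as an ideal triangulation of the interior of $S$. One exists because $\chi(S)<0$, and each has $2|\chi(S)|$ triangles.

\begin{lemma}\label{flip}
There is a triangulation of $S$ such that, in every triangle, the weight of each side is at most the sum of the weights of the other two.
\end{lemma}

\begin{proof}
Let $V$ be the sum, over the triangles of a triangulation, of the product of the three side weights. By the last statement of Lemma \ref{horoballs}, some triangulation minimizes $V$. Suppose that it has a triangle with weights $p,q,e$ where $e>p+q$. Choose such a triangle with $e$ as large as possible.

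The edge of weight $e$ occurs only once in this triangle, since $e>p$ and $e>q$. So a different triangle lies on its other side, with weights $r,s,e$. The maximality of $e$ gives $|r-s|\le e$. The two triangles form a quadrilateral, and we label its sides so that $p,q,r,s$ occur in cyclic order.

Flip the edge, that is, replace it by the other diagonal. The new arc is essential, because in $\widetilde S$ it joins boundary lines on opposite sides of the old diagonal. Let $f$ be its weight. The corners of the lifted quadrilateral determine four distinct horoballs, so $ef\le pr+qs$ by \eqref{ptolemy}. Hence
$$
ef\,(qr+ps)\ \le\ (pr+qs)(qr+ps)\ =\ rs\,(p+q)^2+pq\,(r-s)^2\ <\ e^2(pq+rs).
$$
The flip replaces the terms $e(pq+rs)$ of $V$ by $f(qr+ps)$. It therefore decreases $V$, a contradiction.
\end{proof}

\begin{theorem}[Agol, Lackenby]\label{six}
Every essential spanning surface $S$ satisfies $\ell(\partial S)\le 6|\chi(S)|$.
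\end{theorem}

\begin{proof}
Take the triangulation of Lemma \ref{flip} and a boundary line $L$ of $\widetilde S$, with horoball $B_0$. List in order the lifted edges that leave $L$, and let $z_1,z_2,\dots$ be the centers of the horoballs at their far ends. One period of $L$ passes once through each of the $n=6|\chi(S)|$ corners of the triangulation, so $z_{n+1}-z_1$ is the translation of $\partial S$. Consecutive edges are two sides of a triangle. Applying \eqref{corner} at each corner gives
$$
\ell(\partial S)\ \le\ \sum_{j=1}^n|z_{j+1}-z_j|\ =\ \sum_{\text{triangles}}\Bigl(\frac p{qr}+\frac q{pr}+\frac r{pq}\Bigr),
$$
where $p\ge q\ge r\ge1$ are the weights of a triangle. Since $0\le p-q\le r$,
$$
p^2+q^2+r^2\ =\ 2pq+(p-q)^2+r^2\ \le\ 2pq+r(p-q+r)\ \le\ 2pq+pr\ \le\ 3pqr .
$$
So each of the $2|\chi(S)|$ triangles contributes at most $3$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
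Put $I=i(\partial S_1,\partial S_2)$. The left side of \eqref{criterion} is positive, so $I>0$. Orient $\partial S_1$ and $\partial S_2$ to cross $\mu$ with the same sign. Their homology classes then differ by $\pm I[\mu]$. The triangle inequality in $\C$ and Theorem \ref{six} give
\[
I\,\ell(\mu)\ \le\ \ell(\partial S_1)+\ell(\partial S_2)\ \le\ 6\bigl(|\chi(S_1)|+|\chi(S_2)|\bigr)\ \le\ bI. \qedhere
\]
\end{proof}

\begin{remark}
The other two bounds of \cite[Theorem 4.1]{BK} also follow. Suppose that $I>0$. The shortest slope meeting $\mu$ once has length at most $6\min_j|\chi(S_j)|$. As in \cite[Theorem 8.1]{Agol}, the translations of $\partial S_1$ and $\partial S_2$ span a parallelogram of area $I\cdot\operatorname{Area}(\partial C)$, so
$$\operatorname{Area}(\partial C)\ \le\ \frac{36\,|\chi(S_1)|\,|\chi(S_2)|}{I}\ \le\ \frac{9\bigl(|\chi(S_1)|+|\chi(S_2)|\bigr)^2}{I}.$$
The constant in \cite{BK} is $18$ in place of $9$. The bounds given there for adequate knots are obtained by taking $S_1,S_2$ to be the two state surfaces of an adequate diagram.
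\end{remark}

\section{The Algorithm}\label{algorithm}

We quote three results.
\begin{enumerate}
\item[(A)] Any triangulation of $M$ can be converted into a triangulation $\T_1$ with just one vertex on $\partial M$ \cite[Section 3.1]{JS}. The boundary then has three edges and two triangles.
\item[(B)] The interior of $M$ has an ideal triangulation $\T_2$ with a strict angle structure \cite[Corollary 1.2]{HRS}. This means that the edges of each tetrahedron carry positive angles, opposite edges have equal angles, the three angles at each vertex of a tetrahedron sum to $\pi$, and the angles around each edge of $\T_2$ sum to $2\pi$.
\item[(C)] Haken's algorithm decides whether a given two-sided surface in $M$ is incompressible \cite[Section 4.1]{Mat}.
\end{enumerate}
We find $\T_2$ by the search used in \cite[Theorem 2.2]{La2}. Starting from any ideal triangulation, run through all sequences of $2$--$3$ and $3$--$2$ moves, keeping track of $\mu$, and test each result by linear programming. These moves reach every ideal triangulation with at least two tetrahedra \cite[Theorem 1.2.5]{Mat}, so the search ends. We truncate the tetrahedra of $\T_2$. Each then has four hexagonal faces, four boundary triangles, six interior edges and twelve boundary edges.

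A surface is \emph{normal} in $\T_1$ or $\T_2$ if it meets each cell in disks, each of whose boundaries crosses some edge of the cell and crosses no edge of the cell twice. For $\T_2$ we also require that no arc in a hexagon join two adjacent sides. There are finitely many types of normal disk, and the number of disks of each type determines the surface up to isotopy.

Every essential spanning surface is isotopic to a normal one. This is Haken's normalization; see \cite[Section 2]{JS} and \cite[Section 2.2]{FG}. Since conventions vary, we recall the moves. Minimize, in this order, the numbers of points on interior edges, points on boundary edges, and closed curves in faces. A closed curve in a face, or a piece that is not a disk, is removed by exchanging a disk of $S$ for an isotopic disk in a cell. If a disk crosses an edge twice, then some disk crosses it at consecutive points. We push $S$ across the edge if it is interior, and otherwise boundary compress along an arc that must be inessential. An innermost arc joining adjacent sides of a hexagon is pushed across the corner, which removes a point on an interior edge. Each move lowers the complexity. The moves use only Lemma \ref{essential} and the irreducibility and $\partial$-irreducibility of $M$, so they apply to one-sided surfaces.

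\begin{lemma}\label{slopes}
One can compute a number $N$ such that $i(\partial S_1,\partial S_2)\le N$ for all essential spanning surfaces $S_1,S_2$.
\end{lemma}

\begin{proof}
We work in $\T_1$, where a normal surface uses at most one of the three quadrilateral types in each tetrahedron. Choose one such type in each tetrahedron. Let $W$ be the real vector space of formal combinations of these quadrilaterals and of triangles whose arc counts match across all interior faces.

A vector in $W$ gives each face a triple of arc counts, one for each corner. For $u,v\in W$ and an oriented face $F$, list their triples $x,y$ in the cyclic order of the corners, and put
$$\omega_F(u,v)=\det(\one,x,y),\qquad \one=(1,1,1).$$
Reversing the orientation of $F$ changes the sign. The sum of $\omega_F$ over the oriented boundary of a tetrahedron is zero. Indeed, by bilinearity it suffices to check this for two of the five allowed disk types. Some reflection of the tetrahedron preserves both types, so the sum equals its own negative.

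Orient $M$ and add over all tetrahedra. The interior faces cancel, leaving the two triangles of $\partial M$. Label their corners by the opposite edges. The labels have the same cyclic order in both triangles. Both triangles receive the same triple $\partial u$, since arc counts are determined by the counts on the edges. Therefore $2\det(\one,\partial u,\partial v)=0$ for all $u,v\in W$. In other words, the image of $\partial W$ in $\R^3/\R\one$ has dimension at most one.

Now let $u\in W$ represent a spanning surface. The nonnegative integer triple $\partial u$ has a zero entry, as otherwise the innermost arcs would form a circle around the vertex. Its entries are coprime, as otherwise the boundary would consist of several parallel copies of a normal curve. A line in $\R^3/\R\one$ contains the classes of at most two such triples, one on each ray.

Gaussian elimination, for each of the finitely many choices of $W$, thus gives a finite list containing the boundary triple of every normal spanning surface. Let $m$ be the largest sum of entries of a triple on the list. Two such curves, drawn with straight arcs, cross at most $m^2$ times in each triangle. Take $N=2m^2$.
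\end{proof}

\begin{lemma}\label{count}
Let $\T_2$ have $t$ tetrahedra and smallest angle $\varepsilon$. A connected normal surface $S$ in $\T_2$ with $\chi(S)<0$ has at most $(1+180t)\,2\pi|\chi(S)|/\varepsilon$ disks.
\end{lemma}

\begin{proof}
Give each corner of a normal disk $D$ the angle $\theta$ of the edge on which it lies, with $\theta=\pi/2$ on boundary edges. Put $a(D)=\sum(\pi-\theta)-2\pi$. The angles total $2\pi$ at interior vertices of $S$ and $\pi$ at boundary vertices, so Euler's formula gives $\sum_D a(D)=2\pi|\chi(S)|$.

Call $D$ \emph{flat} if it is a triangle parallel to a boundary triangle, or the four-sided frontier of a neighborhood of an interior edge. We claim that flat disks have $a(D)=0$ and that all others have $a(D)\ge\varepsilon$. Suppose that $D$ has $k$ sides on $\partial M$. Their endpoints contribute $k\pi$ to $a(D)$.
\begin{itemize}
\item If $k=0$, then $D$ is a flat triangle with $a(D)=0$, or a quadrilateral with $a(D)$ equal to twice one of the angles.
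\item If $k=1$, then $\partial D$ crosses the boundary triangle at an ideal vertex $v$ and continues into two hexagons $vxy$ and $vxz$. By normality it leaves them through the edges $xy$ and $xz$. So $a(D)\ge\pi-\theta_{xy}-\theta_{xz}=\theta_{xv}$.
\item If $k=2$ and $D$ meets an interior edge, then $a(D)\ge\pi-\theta\ge\varepsilon$. If it meets none, it joins two boundary triangles through the two hexagons adjacent to both. It is then flat, with $a(D)=0$.
\item If $k\ge3$, then $a(D)\ge\pi$.
\end{itemize}
This proves the claim. The number $P$ of non-flat disks therefore satisfies $1\le P\le2\pi|\chi(S)|/\varepsilon$.

There are $10t$ flat types. Number the disks of each flat type outward from the boundary triangle or interior edge to which they are parallel. Since no arc joins adjacent sides of a hexagon, only parallel copies can lie between a flat disk and that triangle or edge. So, in a hexagon, a side of the $j$th disk is the $j$th arc of $S$ counted from the parallel side of the hexagon. Flat disks that share a side thus have the same number.

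It follows that a maximal collection of flat disks connected along sides has at most $10t$ members. As $S$ is connected, each such collection shares a side with a non-flat disk. A normal disk has at most $18$ sides, so there are at most $18P$ collections, and at most $P+180tP$ disks in all.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
Construct $\T_1$ and $\T_2$, and compute $N$ by Lemma \ref{slopes}. Choose an integer $k\ge bN/6$. Both members of any essential pair satisfying \eqref{criterion} have $|\chi|\le k$. By Lemma \ref{count}, they are isotopic to normal surfaces in $\T_2$ with at most $(1+180t)\,2\pi k/\varepsilon$ disks.

List the finitely many normal surfaces within this bound. Keep those that are connected, have $\chi<0$, have a single boundary curve with algebraic intersection number $\pm1$ with $\mu$, and have incompressible double. The last condition is decided by (C). By Lemma \ref{essential}, the surfaces kept are exactly the essential spanning surfaces on the list.

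Finally, test \eqref{criterion} on each pair of them, computing $i(\partial S_1,\partial S_2)$ as the absolute value of the algebraic intersection number. Some pair passes if and only if $K$ has essential spanning surfaces satisfying \eqref{criterion}.
\end{proof}

\end{document}
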